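\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\title{\bf Extinction of the Total Variation Flow\\ in one dimension:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bonforte and Figalli on the support and the extinction profile of nonnegative, compactly supported solutions of the Total Variation Flow (TVF) on the real line. It starts from the definition of solution and rests on one maximum principle for a primitive of the solution. It also gives an exact formula for the $L^1$ distance from the profile.
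\end{abstract}

\section{Introduction}

The Total Variation Flow (TVF) is the gradient flow in $L^2$ of the total variation. On the real line it reads
\begin{equation}\label{TVF}
\partial_t u=\partial_x\left(\frac{Du}{|Du|}\right),\qquad u(0)=u_0 .
\end{equation}
Let $u_0\in BV(\RR)$ be nonnegative, let $2T>0$ be its mass, and let $[a,b]$ be the convex hull of its support, assumed bounded. Bonforte and Figalli \cite[Theorem 2.15]{BF} proved that $\supp(u(t))=[a,b]$ for $0<t<T$, and that
\[
\frac{u(t)}{T-t}\longrightarrow\frac{2}{b-a}\,\chi_{[a,b]}\qquad\text{in $L^1$, as }t\to T .
\]
Our aim is to obtain this theorem directly from the equation.

For the general theory of the TVF we refer to \cite{ACM,BCN} and to the survey \cite{GKL}. The proof in \cite{BF} analyzes the implicit Euler scheme, deduces the evolution of step functions, and reaches general data by approximation and comparison. It then combines the B\'enilan--Crandall estimate, the convergence along subsequences known from \cite{ACDM}, and a classification of the possible limits. Bungert, Burger, Chambolle and Novaga \cite[Section 6.3]{BBCN} later recovered the extinction profile from their theory of nonlinear spectral decompositions. There one shows that the flow generates eigenvectors of the subdifferential, identifies it with a variational problem, and characterizes the profile as a maximizer.

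The work closest to ours is that of Briani, Chambolle, Novaga and Orlandi \cite{BCNO}. Writing \eqref{TVF} as $\partial_tu=\partial_xz$, they introduce $Z=\int_0^tz\ds$ and prove, by time discretization and a comparison between obstacle problems, that $Z$ solves a double obstacle problem; see \cite{SWBMW} for a discrete precursor. In one dimension this is the taut string problem \cite{G,O}, whose solution is convex away from one obstacle and concave away from the other \cite{GO}, \cite[Section 2]{CFFI}. The function $Z$ and, on a bounded interval, the \emph{statement} of our Lemma \ref{lem.key} are therefore known; see \cite[Section 3 and Proposition 4.2]{BCNO}.

What we add is a direct proof of that lemma, by the classical device of differentiating a spatial maximum in time (as in \cite{H}), and an elementary passage from the lemma to the theorem. None of the results just described is used. The proof needs no discretization, approximation of the datum, comparison between solutions, semigroup estimate, auxiliary variational problem or compactness of the rescaled flow. After the lemma, everything takes place at one fixed time.

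\medskip
\noindent\textbf{Plan of the paper.}

\noindent$\bullet$ Section \ref{sect.TVF} contains the whole proof. We fix the setting in Subsection \ref{sect.setting} and prove the maximum principle in Subsection \ref{sect.key}. Support, mass and extinction time are found in Subsection \ref{sect.support}, and the profile in Subsection \ref{sect.asympt} (Theorem \ref{thm.main}).

\noindent$\bullet$ Section \ref{sect.rates} is a complement. We compute the distance from the profile exactly, and recover the fact, also due to \cite{BF}, that the convergence can be arbitrarily slow or fast.

\section{The Total Variation Flow on the line}\label{sect.TVF}

\subsection{Notation and setting}\label{sect.setting}

A function of bounded variation has one-sided limits at every point \cite[Section 3.2]{AFP}, and we always take as its value the average of the two. With this choice, $f$ is nondecreasing on an open interval if and only if $Df\ge0$ there, that is, if and only if its primitives are convex there.

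Throughout, $u_0\in BV(\RR)$ is nonnegative, compactly supported and not identically zero. We denote by $[a,b]=\supp^*(u_0)$ the smallest closed interval containing its support, and we set
\[
T:=\frac12\int_a^bu_0\dx,\qquad U_0(x):=\int_a^xu_0\dy .
\]
As in \cite{BF}, a \emph{solution} of \eqref{TVF} is a function $u\in L^\infty([0,\infty),BV(\RR))\cap W^{1,2}_{loc}([0,\infty),L^2(\RR))$ with $u(0)=u_0$, for which there is $z\in L^2_{loc}([0,\infty),W^{1,2}_{loc}(\RR))$ such that
\begin{equation}\label{def.sol}
\partial_tu=\partial_xz,\qquad |z|\le1,\qquad z(t)\,Du(t)=|Du(t)|\quad\text{for a.e. }t>0 .
\end{equation}
(In \cite{BF} the last condition is written in integral form, which is equivalent since $|z|\le1$. We require only local integrability of $z$ in space, because $z$ does not decay at infinity.) By lower semicontinuity of the total variation, $u(t)\in BV(\RR)\cap L^2(\RR)$ for every $t$.

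Following \cite{BCNO}, we put $Z(t,x):=\int_0^tz(s,x)\ds$. Then $Z(t,\cdot)\in W^{1,2}_{loc}(\RR)$ is continuous, and
\begin{equation}\label{eq.Z}
\partial_xZ(t)=u(t)-u_0,\qquad |Z(t,x)|\le t .
\end{equation}
Almost every time $s>0$ has the following two properties.

\smallskip
\noindent(A) \textit{If $z(s,x)>-1$, then $u(s)$ is nondecreasing near $x$.} Indeed $z(s,\cdot)$ is continuous, and by \eqref{def.sol} it equals $-1$ on the support of the negative part of $Du(s)$.

\smallskip
\noindent(B) \textit{$\partial_sZ(s,x)=z(s,x)$ for every $x$.} This is Lebesgue's differentiation theorem for the maps $s\mapsto z(s,\cdot)\in W^{1,2}(-n,n)\subset C([-n,n])$.

\subsection{A maximum principle for the primitive}\label{sect.key}

We now show that the time average $Z/t$ inherits property (A) from $z$.

\begin{lemma}[Intervals of monotonicity]\label{lem.key}
Let $t>0$ and let $J$ be an open interval. If $Z(t,\cdot)>-t$ on $J$, then $u(t)$ is nondecreasing on $J$. If $Z(t,\cdot)<t$ on $J$, then $u(t)$ is nonincreasing on $J$.
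\end{lemma}

\noindent{\sl Proof.~}The sign of $u_0$ plays no role here, so the second assertion follows from the first applied to $(-u,-z)$. Suppose that the first one fails. Then the primitive $U_0+Z(t,\cdot)+t$ of $u(t)$ is not convex on $J$, so it rises above its chord $\ell$ over some interval $[p,q]\subset J$. For $0\le s\le t$ define
\[
W(s,x):=U_0(x)+Z(s,x)+s-\ell(x),\qquad m(s):=\max_{[p,q]}W(s,\cdot).
\]
Since $0\le z+1\le2$, both $W$ and $m$ are nondecreasing and Lipschitz in $s$. Moreover $m(t)>0$, while $W(s,p)\le W(t,p)=0$ and $W(s,q)\le W(t,q)=0$.

Take $s\in(0,t)$ such that (A) and (B) hold, $m'(s)$ exists and $m(s)>0$. Let $x$ be the largest maximum point of $W(s,\cdot)$ in $[p,q]$; it lies in $(p,q)$. If $z(s,x)>-1$, then by (A) the function $W(s,\cdot)$, whose derivative is $u(s)-\ell'$, is convex near its maximum point $x$. It is then constant near $x$, against the choice of $x$. Hence $z(s,x)=-1$. As $r\mapsto m(r)-W(r,x)$ is nonnegative and vanishes at $r=s$, (B) gives
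\[
m'(s)=\partial_sW(s,x)=z(s,x)+1=0 .
\]
Thus $m'=0$ a.e.\ on $\{m>0\}$, and since $m(t)>0$ it follows that $m(0)=m(t)$. At a maximum point $y\in[p,q]$ of $W(0,\cdot)$ we get
\[
Z(t,y)+t=W(t,y)-W(0,y)\le m(t)-m(0)=0,
\]
which contradicts the assumption on $J$.\qed

\subsection{Support, mass and extinction time}\label{sect.support}

From here on only \eqref{eq.Z} and Lemma \ref{lem.key} are used.

\begin{proposition}[Support and mass]\label{prop.support}
If $t\ge T$, then $u(t)\equiv0$. If $0<t<T$, then $u(t)\ge0$ is positive on $(a,b)$ and vanishes outside $[a,b]$, and
\begin{equation}\label{mass}
\int_a^bu(t,x)\dx=2(T-t),\qquad Z(t,a)=t .
\end{equation}
\end{proposition}

\noindent{\sl Proof.~}Fix $t>0$ and write $f=u(t)$, $Z=Z(t,\cdot)$, so that $Z'=f-u_0\le f$.

\smallskip
\noindent$\bullet~$\textsc{Step 1. }\textit{The function $f$ is nonnegative, and $\{f>0\}$ is an interval or is empty.}
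Suppose that $f(x)\le0$ and $Z(x)<t$, and let $[x,y)$ be the largest interval starting at $x$ on which $Z<t$. By Lemma \ref{lem.key}, $f$ is nonincreasing on $[x,y)$. Hence $Z'\le f\le0$ there, so $Z\le Z(x)<t$ on $[x,y)$, and this forces $y=+\infty$. Being nonpositive, nonincreasing and square integrable on $[x,\infty)$, $f$ vanishes there. Symmetrically, if $f(x)\le0$ and $Z(x)>-t$, then $f$ vanishes on $(-\infty,x]$. One of the two inequalities for $Z(x)$ always holds. So whenever $f(x)\le0$, $f$ vanishes on a closed half-line issuing from $x$, which proves the claim.

\smallskip
\noindent$\bullet~$\textsc{Step 2. }\textit{The endpoints of this interval.}
Assume $f\not\equiv0$, and let $-\infty\le c<d\le+\infty$ be the endpoints of $\{f>0\}$. There is no neighborhood of $c$ on which $f$ is nonincreasing: this is clear if $c$ is finite, and follows from $f\in L^2(\RR)$ if $c=-\infty$. By Lemma \ref{lem.key}, every neighborhood of $c$ contains a point where $Z=t$. Likewise, every neighborhood of $d$ contains a point where $Z=-t$. Integrating $Z'=f-u_0$ between such points and letting them tend to $c$ and $d$, we find
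\begin{equation}\label{eq.cd}
\int_c^df\dx=\int_c^du_0\dx-2t .
\end{equation}
The left side is positive and the right side is at most $2(T-t)$. Hence $f\equiv0$ if $t\ge T$.

Let now $t<T$. We have $\int_a^bf\dx=2T+Z(b)-Z(a)\ge2(T-t)>0$, so \eqref{eq.cd} applies and
\[
2(T-t)\le\int_a^bf\dx\le\int_c^df\dx=\int_c^du_0\dx-2t\le2(T-t).
\]
All three inequalities are therefore equalities. The first gives \eqref{mass}, the second gives $(c,d)\subset[a,b]$, and the third gives $(a,b)\subset(c,d)$.\qed

\subsection{Asymptotics near the extinction time}\label{sect.asympt}

For $T/2<t<T$ we set
\[
\alpha(t):=\max\{x:\ U_0(x)\le2(T-t)\},\qquad \beta(t):=\min\{x:\ U_0(x)\ge2t\},\qquad \mu(t):=\frac{2(T-t)}{b-a}.
\]
Since $0<2(T-t)<2t<2T$, we have $a<\alpha(t)<\beta(t)<b$. Since $0<U_0<2T$ on $(a,b)$, we have $\alpha(t)\to a$ and $\beta(t)\to b$ as $t\to T$.

\begin{theorem}[Extinction profile]\label{thm.main}
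Let $u$ be a solution of the TVF with nonnegative datum $u_0\in BV(\RR)$, let $\supp^*(u_0)=[a,b]$, and let $T=\frac12\int_a^bu_0\dx$. Then $\supp(u(t))=[a,b]$ for all $t\in(0,T)$. For $T/2<t<T$, the function $u(t)$ is nondecreasing on $(-\infty,\beta(t))$, nonincreasing on $(\alpha(t),+\infty)$, and
\begin{equation}\label{eq.main}
\left\|\frac{u(t)}{T-t}-\frac{2\chi_{[a,b]}}{b-a}\right\|_{L^1([a,b])}\le4\,\frac{(\alpha(t)-a)+(b-\beta(t))}{b-a}\ \xrightarrow[t\to T]{}\ 0 .
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} On $(\alpha(t),\beta(t))$ the solution equals its maximum $h(t)$, and \eqref{mass} gives
\[
\frac2{b-a}\le\frac{h(t)}{T-t}\le\frac2{\beta(t)-\alpha(t)} .
\]
Hence the convergence is also uniform on compact subsets of $(a,b)$, and holds in $L^p(\RR)$ for every $1\le p<\infty$.

\medskip
\noindent{\sl Proof.~}The support is given by Proposition \ref{prop.support}. Fix $t\in(T/2,T)$. By \eqref{eq.Z} and \eqref{mass},
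\[
Z(t,x)=t-U_0(x)+\int_a^xu(t,y)\dy\qquad\text{for all }x\in\RR,
\]
and the last integral lies between $0$ and $2(T-t)$. Therefore $Z(t,x)>-t$ if $U_0(x)<2t$, that is, if $x<\beta$; and $Z(t,x)<t$ if $U_0(x)>2(T-t)$, that is, if $x>\alpha$. Lemma \ref{lem.key} gives the asserted monotonicity.

In particular $u(t)$ equals its maximum on $(\alpha,\beta)$. This maximum is at least $\mu$, the mean value of $u(t)$ on $[a,b]$. So $\mu-u(t)$ has zero mean on $[a,b]$, is nonpositive on $(\alpha,\beta)$, and is at most $\mu$ elsewhere. Hence
\[
\int_a^b|u(t)-\mu|\dx=2\int_a^b\big(\mu-u(t)\big)_+\dx\le2\mu\,\big[(\alpha-a)+(b-\beta)\big].
\]
Dividing by $T-t$ we obtain \eqref{eq.main}.\qed

\section{Rates of convergence}\label{sect.rates}

The distance in \eqref{eq.main} can in fact be read off from the initial datum.

\begin{theorem}[Exact distance from the profile]\label{thm.exact}
For $T/2<t<T$ and $\mu=\mu(t)$,
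\begin{equation}\label{eq.exact}
\int_a^b|u(t)-\mu|\dx=2\max_{a\le p\le q\le b}\ \int_{[a,b]\setminus[p,q]}(\mu-u_0)\dx .
\end{equation}
\end{theorem}

\noindent{\sl Proof.~}Note that $\int_a^b(u_0-\mu)\dx=2t$. For $a\le p\le q\le b$, \eqref{eq.Z} gives
\[
\int_a^b\big(u(t)-\mu\big)_+\dx\ge\int_p^q\big(u(t)-\mu\big)\dx\ge\int_p^q(u_0-\mu)\dx-2t=\int_{[a,b]\setminus[p,q]}(\mu-u_0)\dx .
\]
By Theorem \ref{thm.main}, $\{u(t)\ge\mu\}$ is a subinterval of $[a,b]$ containing $(\alpha,\beta)$. Choose as $p<q$ its endpoints, so that the first inequality is an equality. Since $u(t)$ is not nonincreasing near $p$, nor nondecreasing near $q$, Lemma \ref{lem.key} yields $Z(t,p)=t$ and $Z(t,q)=-t$. So the second inequality is an equality too. The first integral is half the left side of \eqref{eq.exact}, because $u(t)-\mu$ has zero mean on $[a,b]$.\qed

\begin{corollary}[Slow and fast convergence]
Let $\xi:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\xi(0)=0$. There is a continuous nonnegative $u_0\in BV(\RR)$ with $\supp^*(u_0)=[0,1]$ such that, for $t<T$ close to $T$,
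\[
4\,\xi(T-t)\le\left\|\frac{u(t)}{T-t}-2\chi_{[0,1]}\right\|_{L^1([0,1])}\le8\,\xi\big(2(T-t)\big).
\]
\end{corollary}

\noindent{\sl Proof.~}Only the values of $\xi$ near $0$ matter, so we may assume that $\xi$ is onto. Take $u_0(x)=\xi^{-1}(\min\{x,1-x\})$ on $[0,1]$, and $u_0=0$ elsewhere. Let $\tau=T-t$ be so small that $\tau<T/2$ and $\xi(2\tau)\le1/2$. Then $\mu=2\tau$, the maximum in \eqref{eq.exact} is attained at $p=1-q=\xi(2\tau)$, and its value is
\[
\int_0^1(2\tau-u_0)_+\dx=\int_0^{2\tau}\big|\{x\in[0,1]:u_0(x)<s\}\big|\ds=2\int_0^{2\tau}\xi(s)\ds .
\]
The norm in the statement thus equals $\frac4\tau\int_0^{2\tau}\xi(s)\ds$, and both bounds follow from the monotonicity of $\xi$.\qed

\noindent\textbf{Remark.} The lower bound shows that no rate is valid for all data. The upper bound, applied to $\xi/8$, gives data that converge at least as fast as $\xi(2(T-t))$. For $t$ near $T$, these are the two statements on rates in \cite[Subsection 2.10]{BF}.

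\begin{thebibliography}{99}\small

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ACDM} F. Andreu, V. Caselles, J. I. D\'iaz, J. M. Maz\'on, \textit{Some qualitative properties for the total variation flow}, J. Funct. Anal. \textbf{188} (2002), 516--547.

\bibitem{ACM} F. Andreu, V. Caselles, J. M. Maz\'on, \textit{Parabolic quasilinear equations minimizing linear growth functionals}, Progress in Mathematics 223, Birkh\"auser, 2004.

\bibitem{BCN} G. Bellettini, V. Caselles, M. Novaga, \textit{The total variation flow in $\RR^N$}, J. Differential Equations \textbf{184} (2002), 475--525.

\bibitem{BF} M. Bonforte, A. Figalli, \textit{Total variation flow and sign fast diffusion in one dimension}, J. Differential Equations \textbf{252} (2012), 4455--4480. Numbering as in arXiv:1107.2153.

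\bibitem{BCNO} A. Briani, A. Chambolle, M. Novaga, G. Orlandi, \textit{On the gradient flow of a one-homogeneous functional}, Confluentes Math. \textbf{3} (2011), 617--635. Numbering as in arXiv:1109.6765.

\bibitem{BBCN} L. Bungert, M. Burger, A. Chambolle, M. Novaga, \textit{Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals}, Anal. PDE \textbf{14} (2021), 823--860. Numbering as in arXiv:1901.06979.

\bibitem{CFFI} R. Cristoferi, R. Ferreira, I. Fonseca, J. A. Iglesias, \textit{Monotonicity of the jump set and jump amplitudes in one-dimensional TV denoising}, arXiv:2502.11714.

\bibitem{GKL} Y. Giga, H. Kuroda, M. \L asica, \textit{A few topics on total variation flows}, arXiv:2401.17179.

\bibitem{G} M. Grasmair, \textit{The equivalence of the taut string algorithm and BV-regularization}, J. Math. Imaging Vision \textbf{27} (2007), 59--66.

\bibitem{GO} M. Grasmair, A. Obereder, \textit{Generalizations of the taut string method}, Numer. Funct. Anal. Optim. \textbf{29} (2008), 346--361.

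\bibitem{H} R. S. Hamilton, \textit{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{O} N. C. Overgaard, \textit{On the taut string interpretation of the one-dimensional Rudin--Osher--Fatemi model: a new proof, a fundamental estimate and some applications}, arXiv:1710.10985.

\bibitem{SWBMW} G. Steidl, J. Weickert, T. Brox, P. Mr\'azek, M. Welk, \textit{On the equivalence of soft wavelet shrinkage, total variation diffusion, total variation regularization, and SIDEs}, SIAM J. Numer. Anal. \textbf{42} (2004), 686--713.

\end{thebibliography}
\end{document}
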